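# Overlap fluctuations in spherical spin glasses throughout the strictly replica symmetric phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panchenko computed the limiting covariance of the overlaps and magnetizations of the mixed spherical model at small inverse temperature and small external field. We prove a joint central limit theorem, with a closed-form covariance, in the whole strictly replica symmetric phase. Odd interactions and arbitrary fields are allowed. We also obtain sub-Gaussian tails, expansions of all moments to every order in $1/N$, and the constant term of the expected log-partition function. The range is optimal in the following sense: the overlap is sub-Gaussian at scale $N^{-1/2}$ if and only if the model is strictly replica symmetric.

## 1. Introduction

### 1.1. The model

A *mixture* is a series $\xi(x)=\sum_{p\ge1}\gamma_p^2x^p$ with $\xi'(1)<\infty$. Let $S_N$ be the sphere of radius $\sqrt N$ in $\mathbb R^N$, with uniform probability measure $d\sigma$. Put $R(\sigma,\tau)=\sigma\cdot\tau/N$, and let $H_N$ be the centered Gaussian field with covariance $N\xi(R(\sigma,\tau))$. The *model* $(\xi,h)$, with $h\in\mathbb R$, has partition function
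$$Z_N=\int_{S_N}\exp\Big(H_N(\sigma)+h\sum_i\sigma_i\Big)d\sigma .$$
The inverse temperature is absorbed in $\xi$. By Schoenberg's theorem this class contains the models of [P], up to an irrelevant constant term in $\xi$.

Write $\langle\cdot\rangle$ for the Gibbs average over independent replicas $\sigma^1,\sigma^2,\dots$, and $\nu=\mathbb E\langle\cdot\rangle$. Set $\sigma^0=(1,\dots,1)$, $R_{ab}=R(\sigma^a,\sigma^b)$ and $m_a=R_{a0}$.

Suppose that $q\in[0,1)$ solves
$$h^2+\xi'(q)=\frac q{(1-q)^2}.\tag{1.1}$$
Define
$$\chi=1-q,\qquad r=h\chi,\qquad \kappa=\chi^2\xi'(q)=q-r^2,\qquad \alpha=\chi^2\xi''(q),$$
$$\Lambda=1-\alpha,\qquad K=2q+\chi\Lambda,\qquad \omega=\kappa-\alpha\chi,$$
$$\bar\xi(t)=\xi(q+\chi t)-\xi(q)-\chi\xi'(q)t,\qquad g(t)=\bar\xi(t)+t+\log(1-t).$$

The model is **replica symmetric (RS)** with parameter $q$ if (1.1) holds and $g\le0$ on $[0,1)$. This is Talagrand's criterion for the Parisi measure to be $\delta_q$ (see Section 2). It forces $\Lambda=-g''(0)\ge0$.

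The model is **strictly RS** if moreover $\Lambda>0$ and $g<0$ on $(0,1)$. For example, this holds whenever $\bar\xi(1)<1/2$. Hence it holds for every $h$ when $\xi(1)<1/2$, and for every $\xi$ when $|h|$ is large.

### 1.2. Previous results

* Panchenko [P, Theorem 5] determined the seven second moments in (1.3) below up to $o(N^{-1})$, as the solution of a linear system. He assumed a sufficiently small inverse temperature and field, and did not prove a central limit theorem.
* For quadratic $\xi$, contour integrals and random matrix theory give detailed fluctuation results. See Nguyen–Sosoe [NS], Landon–Sosoe [LS], and Baik, Collins-Woodfin, Le Doussal and Wu [BCLW]. These methods are specific to the quadratic model.
* For mixtures that are strictly RS at zero field, Huang, Montanari and Pham [HMP] approximate $\langle\sigma\rangle$ to within $o(N^{-1/2})$ per coordinate. Their field vector has norm at most $N^{c_0}$, with $c_0$ small. Their companion work applies this to the macroscopic fields produced by stochastic localization, assuming $\xi''(s)<(1-s)^{-2}$.
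* For the Ising 2-spin model, Kusuoka and Nakajima [KN] recently extended the overlap central limit theorem of Talagrand [T2] and Guerra–Toninelli [GT] to the whole strict de Almeida–Thouless region. They also bound the error in the replica symmetric formula for $\mathbb E\log Z_N$ by $O(1)$.

To my knowledge, [P] is still the best result on these fluctuations for general spherical mixtures with a fixed field $h\neq0$.

### 1.3. New results

Put $x_{ab}=R_{ab}-q$ and $y_a=m_a-r$. Following Talagrand [T2], let $\bar\sigma=\langle\sigma\rangle$, $\dot\sigma^a=\sigma^a-\bar\sigma$, and
$$T_{ab}=R(\dot\sigma^a,\dot\sigma^b),\qquad T_a=R(\dot\sigma^a,\bar\sigma),\qquad T=R(\bar\sigma,\bar\sigma)-q,$$
$$U_a=R(\dot\sigma^a,\sigma^0),\qquad U=R(\bar\sigma,\sigma^0)-r.$$
Then
$$x_{ab}=T_{ab}+T_a+T_b+T,\qquad y_a=U_a+U.\tag{1.2}$$
When $\Lambda>0$, define a number $A$ and symmetric $2\times2$ matrices $B,C$ by
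$$A=\frac{\chi^2}\Lambda,\qquad B=\frac1K\begin{pmatrix}qA&r\chi^2\\ r\chi^2&\chi(K-2r^2)\end{pmatrix},\qquad C_{11}=\frac{2\chi^2}{K^2}\Big(q^2-r^4+\frac{2q^2\alpha}\Lambda\Big),$$
$$C_{12}=\frac{2r\chi}{K^2}\big(\kappa(1-r^2)+\alpha\chi r^2\big),\qquad C_{22}=\frac{\kappa(1+\omega)(K-2r^2)-\chi\Lambda r^2\omega}{K^2}.$$
Using $2q=K-\chi\Lambda$, one finds
$$V:=A+2B_{11}+C_{11}=\chi^2\Big(\frac3\Lambda-\frac{2\chi}K-\frac{2(q+r^4)}{K^2}\Big).$$

**Theorem 1.** *Let $(\xi,h)$ be strictly RS.*

**(a)** *For some $c>0$, $\ \sup_N\nu\big(e^{cNx_{12}^2}+e^{cNy_1^2}\big)<\infty$.*

**(b)** *Under $\nu$, the variables $\sqrt N\,T_{ab}$ $(a<b)$, $\sqrt N(T_a,U_a)$ $(a\ge1)$ and $\sqrt N(T,U)$ converge jointly, in law and with all moments, to independent centered Gaussians with covariances $A$, $B$ and $C$. For the first two families, the convergence in law also holds under the quenched Gibbs measure, in probability.*

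**(c)** *For each monomial $M$ of degree $k$ in the variables $x_{ab},y_a$, there are constants $c_j$ such that, for every integer $J\ge0$,*
$$\nu(M)=\sum_{k/2\le j<J}c_jN^{-j}+O(N^{-J}),$$
*where the sum is over integers $j$.*

**(d)** *The law of $\sqrt N(R_{12}-q)$ under $\nu$ is within $O(N^{-1/2})$ of $\mathcal N(0,V)$ in total variation.*

In particular, Panchenko's seven moments satisfy
$$\begin{aligned}
&\nu\big(x_{12}^2,\ x_{12}x_{13},\ x_{12}x_{34},\ x_{12}y_1,\ x_{12}y_3,\ y_1^2,\ y_1y_2\big)\\
&\quad=\frac1N\big(V,\ B_{11}+C_{11},\ C_{11},\ B_{12}+C_{12},\ C_{12},\ B_{22}+C_{22},\ C_{22}\big)+O(N^{-2}).
\end{aligned}\tag{1.3}$$

**Theorem 2 (sharpness).**

**(a)** *A model is strictly RS if and only if $\sup_N\nu\big(e^{cN(R_{12}-q)^2}\big)<\infty$ for some $q\in\mathbb R$ and $c>0$.*

**(b)** *If the model is RS and $\Lambda=0$, then $\liminf_N N\nu(|R_{12}-q|^3)>0$. If also $g<0$ on $(0,1)$, then $N\nu((R_{12}-q)^2)\to\infty$.*

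**(c)** *If $h\ne0$ and the model is not RS, then $\liminf_N\operatorname{Var}_\nu(R_{12})>0$.*

Part (b) says that on the de Almeida–Thouless boundary the fluctuations are at least of order $N^{-1/3}$ in $L^3$. This is the scale found by Du and Huang [DH] for the critical zero-field SK model. Part (c) is a routine consequence of the Parisi formula, included for completeness.

For RS models in which $g$ has a zero in $(0,1)$, part (a) rules out sub-Gaussian tails, but we do not determine the order of the variance.

**Theorem 3.** *For a strictly RS model,*
$$\begin{aligned}\mathbb E\log Z_N={}&\frac N2\Big(\xi(1)-\xi(q)+h^2\chi+\frac q\chi+\log\chi\Big)\\&+\frac34\log\Lambda-\frac12\log(\chi K)+\frac{q+r^4}{2\chi K}-\frac q{2\chi}+O(N^{-1}).\end{aligned}$$

### 1.4. Method

Section 3 proves exponential localization of the overlap. We repeatedly restrict the model to the band selected by its field, until no field remains. This avoids two-replica interpolation bounds, for which odd interactions are an obstacle. Band models come from Subag's work [S], and the iteration is in the spirit of Bolthausen's conditioning [B]. The final zero-field step adapts the typicality argument of Huang and Sellke [HS].

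Section 4 replaces the cavity method by exact integration-by-parts identities on the sphere. We use them as loop equations are used in random matrix theory. Absorbing cubic errors by means of a priori localization is an idea of Talagrand [T2], also used in [KN].

Throughout, $L$ denotes a constant independent of $N$ that may change from line to line.

## 2. Standard facts

### Gaussian estimates

Let $X,Y$ be centered Gaussian fields with bounded variances on a finite measure space. We use two standard estimates (see [P2, Chapter 1]).

* **(G1)** If their covariances differ by at most $a$ everywhere, then $|\mathbb E\log\int e^X-\mathbb E\log\int e^Y|\le a$.
* **(G2)** If $\operatorname{Var}X\le a$, then $\mathbb P(|\log\int e^X-\mathbb E\log\int e^X|\ge t)\le2e^{-t^2/4a}$.

### The Parisi formula

For a probability measure $\mu$ on $[0,1]$, let $\phi_\mu(s)=\int_s^1\mu([0,u])\,du$ and
$$\mathcal P(\mu)=\frac12\Big[\xi(1)-\int\xi\,d\mu+h^2\Big(1-\int x\,d\mu\Big)+\int_0^1\Big(\frac1{\phi_\mu(s)}-\frac1{1-s}\Big)ds\Big].$$
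Our only deep input is the Crisanti–Sommers form of the Parisi formula, proved by Talagrand [T1] and, with odd terms, by Chen [C]:
$$\lim_N\frac1N\mathbb E\log Z_N=P(\xi,h):=\inf_\mu\mathcal P(\mu).\tag{2.1}$$
See also [HS, Theorem 1.1], where the field is represented by the linear term of $\xi$. The rotation argument below shows that the two conventions agree. The formula extends from polynomials to all our mixtures by (G1).

The infimum is unchanged if $\mu$ is required to have support in $[0,1)$. Indeed, moving the mass of $(1-\varepsilon,1]$ to $1-\varepsilon$ increases $\mathcal P$ by at most $L\varepsilon$. The functional is lower semicontinuous by Fatou's lemma, and strictly convex where finite. So it has a unique minimizer $\mu_*$, and $\mu_*\neq\delta_1$.

We check that $\mu_*=\delta_q$ exactly when the model is RS with parameter $q$. The derivative of $\mathcal P$ at $\delta_q$ towards a measure $\mu$ with support in $[0,1)$ is $-\frac12\int G\,d\mu$, where
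$$G(s)=\int_q^s\Big(h^2+\xi'(t)-\int_0^t\phi_{\delta_q}(u)^{-2}du\Big)dt.$$
Thus $\mu_*=\delta_q$ if and only if $G\le0$. This inequality implies $G'(q)=0$, which is (1.1); for $q=0$ use also $G'(0)\ge0$. Under (1.1) we have $G(q+\chi t)=g(t)$. Conversely, if (1.1) holds and $g\le0$, then $\Lambda\ge0$. So $G$ is concave on $[0,q]$, and hence nonpositive there too.

### Negligible events and visible overlaps

For a sequence of deterministic Borel sets $E=E_N\subset S_N^2$, put
$$\Psi_N(E)=\frac1N\mathbb E\log\langle1_E\rangle\in[-\infty,0].$$
Call $E$ *negligible* if $\limsup\Psi_N(E)<0$. By (G2) and Jensen's inequality, this is equivalent to a bound $\nu(E)\le Le^{-N/L}$. Finite unions of negligible events are therefore negligible.

Give the set of models the distance $\sup_{[-1,1]}|\xi-\tilde\xi|+|h-\tilde h|$. By (G1), $\Psi_N(E)$ is $6$-Lipschitz in the model whenever $E_N$ has positive measure. This gives the following stability property.

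**(S)** An event that is negligible for one model is negligible, with uniform constants, for all models in a neighborhood of it.

Call $s$ *visible* if none of the events $\{|R_{12}-s|<\varepsilon\}$, $\varepsilon>0$, is negligible. By (S), visibility is preserved under limits of $(\xi,h,s)$.

Visibility depends on $(\gamma_1,h)$ only through $\gamma_1^2+h^2$. To see this, note that the linear part of the Hamiltonian is $v\cdot\sigma$, where $v=h\sigma^0+\gamma_1z$ and $z$ is a standard Gaussian vector. Condition on $v$ and rotate it to the direction $\sigma^0$. Since $|v|/\sqrt N\to(\gamma_1^2+h^2)^{1/2}$ in $L^1$, the Lipschitz bound proves the claim.

**Lemma 4.** *In any model, let $r_*=h(1-\int x\,d\mu_*)$. Then $\{|m_1-r_*|\ge\varepsilon\}$ is negligible for every $\varepsilon>0$. In an RS model, $r_*=r$.*

*Proof.* Using $\mu_*$ as a trial measure gives $P(\xi,h\pm\varepsilon)\le P(\xi,h)\pm\varepsilon r_*+\varepsilon^2/2$. Also,
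$$\langle1\{\pm(m_1-r_*)\ge\varepsilon\}\rangle\le e^{-N\varepsilon^2\mp N\varepsilon r_*}\,Z_N(h\pm\varepsilon)/Z_N(h).$$
By (2.1), both events have $\limsup\Psi_N\le-\varepsilon^2/2$. ∎

## 3. Exponential localization of the overlap

**Proposition 5.** *Suppose that the model is RS, that $g<0$ on $(0,1)$, and that $\xi''<\chi^{-2}$ on $[0,q)$. Then $\{|R_{12}-q|\ge\varepsilon\}$ is negligible for every $\varepsilon>0$. In particular, this holds for strictly RS models.*

We first describe restriction to a band. Fix $e\in S_N$ and $|b|<1$. For small $\delta>0$ let
$$\mathcal B=\{\sigma:|R(\sigma,e)-b|<\delta\}.$$
Let $\rho\in S_{N-1}$ be the rescaled projection of $\sigma$ onto $e^\perp$. Under the uniform measure, $\rho$ is uniform and independent of $R(\sigma,e)$. On $\mathcal B^2$,
$$R(\sigma^1,\sigma^2)=b^2+(1-b^2)R(\rho^1,\rho^2)+O(\delta).\tag{3.1}$$
Define the mixture
$$\xi^{[b]}(t)=\xi(b^2+(1-b^2)t)-\xi(b^2).$$
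On $\mathcal B^2$, the covariance of $H_N$ is $N\xi(b^2)+(N-1)\xi^{[b]}(R(\rho^1,\rho^2))+O(N\delta+1)$. The first term corresponds to a centered Gaussian constant. Hence (G1) gives:

**(B)** In the expected logarithm of an integral over a subset of $\mathcal B$ or $\mathcal B^2$, we may replace $H_N(\sigma)$ by the field with mixture $\xi^{[b]}$ on $S_{N-1}$, evaluated at $\rho$. The error is $O(N\delta+1)$.

**Lemma 6.** *If $(\xi,h)$ is RS and $s$ is visible, then $s'=(s-r^2)/(1-r^2)$ is visible for $(\xi^{[r]},0)$.*

*Proof.* Take $e=\sigma^0$ and $b=r$, noting that $r^2\le q<1$. By Lemma 4 and (3.1), the event
$$E=\mathcal B^2\cap\{|R(\rho^1,\rho^2)-s'|<L\delta\}$$
is not negligible. Bound $\langle1_E\rangle$ by $\langle1_E\rangle/\langle1_{\mathcal B}\rangle^2$, and apply (B) to the numerator and the denominator. The field term is constant on $\mathcal B$ up to $O(N\delta)$, and the volume of $\mathcal B$ cancels. Writing $\Psi'$ for the functional of $(\xi^{[r]},0)$, we obtain
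$$0=\limsup_N\Psi_N(E)\le\limsup_N\Psi'_{N-1}\big(|R_{12}-s'|<L\delta\big)+L\delta.$$
For a fixed $\varepsilon>0$, enlarge the last event to $\{|R_{12}-s'|<\varepsilon\}$ and let $\delta\to0$. ∎

**Lemma 7.** *Let $\zeta$ be a mixture with $\zeta(t)+t+\log(1-t)<0$ on $(0,1)$. Then no $t\ne0$ is visible for $(\zeta,0)$.*

*Proof.* The hypothesis forces $\zeta'(0)=0$. So the model is RS with parameter $0$, and $P(\zeta,0)=\zeta(1)/2$. Fix $0<|t|\le1$ and put
$$W(\sigma)=\int1\{|R(\sigma,\tau)-t|<\delta\}\,e^{H_N(\tau)}d\tau.$$
Let $\mathbb P^\sigma$ have density $e^{H_N(\sigma)-N\zeta(1)/2}$ with respect to $\mathbb P$. Under $\mathbb P^\sigma$, the field $H_N(\tau)$ keeps its covariance and has mean $N\zeta(R(\sigma,\tau))$.

For $|t|<1$, (B) gives
$$\limsup_N\frac1N\mathbb E^\sigma\log W(\sigma)\le\zeta(t)+\tfrac12\log(1-t^2)+P(\zeta^{[t]},0)+L\delta.\tag{3.2}$$
Use the trial measure $\delta_u$ with $u=|t|/(1+|t|)$. Since $t^2+(1-t^2)u=|t|$,
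$$P(\zeta^{[t]},0)\le\tfrac12\big[\zeta(1)-\zeta(|t|)+|t|-\log(1+|t|)\big].$$
Because $\zeta(t)\le\zeta(|t|)$, the right side of (3.2) is at most
$$\tfrac12\zeta(1)+\tfrac12\big[\zeta(|t|)+|t|+\log(1-|t|)\big]+L\delta .$$
This is less than $\zeta(1)/2$ for small $\delta$. For $|t|=1$, Jensen's inequality bounds the left side of (3.2) by $\frac32\zeta(1)+\frac12\log(2\delta)$, with the same conclusion.

By (G2), there are therefore $\delta,c>0$ such that the event $D_\sigma=\{W(\sigma)>e^{N\zeta(1)/2-cN}\}$ satisfies $\mathbb P^\sigma(D_\sigma)\le e^{-cN}$ for large $N$. This probability does not depend on $\sigma$.

Let $\Omega=\{Z_N\ge e^{N\zeta(1)/2-cN/2}\}$. By (2.1) and (G2), $\mathbb P(\Omega^c)$ is exponentially small. Finally,
$$\nu(|R_{12}-t|<\delta)=\mathbb E\int\frac{e^{H_N(\sigma)}}{Z_N}\frac{W(\sigma)}{Z_N}d\sigma\le\mathbb P(\Omega^c)+e^{-cN/2}+e^{cN/2}\int\mathbb P^\sigma(D_\sigma)\,d\sigma,$$
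which is exponentially small. ∎

*Proof of Proposition 5.* By compactness of $[-1,1]$, it suffices to show that a visible $s$ equals $q$. For $a\in[0,q]$ define
$$\zeta_a(t)=\xi(a+(1-a)t)-\xi(a)+(1-a)\Big(\frac{q-a}{\chi^2}-\xi'(q)\Big)t.$$
Its linear coefficient is
$$h_a^2:=(1-a)\int_a^q(\chi^{-2}-\xi''(u))\,du,$$
which is positive for $a<q$. So $\zeta_a$ is a mixture. Note that $\zeta_0(t)=\xi(t)+h^2t$ and $\zeta_q=\bar\xi$.

Let $\mathcal A$ be the set of $a\in[0,q]$ such that $(s-a)/(1-a)$ is visible for $(\zeta_a,0)$. This set is closed and contains $0$. Let $a=\max\mathcal A$, and suppose that $a<q$.

The model $(\zeta_a(t)-h_a^2t,\ h_a)$ has the same visible values as $(\zeta_a,0)$. It satisfies (1.1) with $q_a=(q-a)/(1-a)$, because
$$\zeta_a'(q_a)=\frac{(1-a)(q-a)}{\chi^2}=\frac{q_a}{(1-q_a)^2}.$$
Its function $g$ is that of the original model, so it is RS.

Apply Lemma 6 to this model, with $r_a=h_a(1-q_a)$. Put
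$$a'=a+(1-a)r_a^2=q-\chi^2(\xi'(q)-\xi'(a))\in(a,q].$$
The lemma shows that $(s-a')/(1-a')$ is visible for the zero-field model with mixture
$$\xi(a'+(1-a')t)-\xi(a')-(1-a')\xi'(a)t=\zeta_{a'}(t).$$
This contradicts the maximality of $a$.

Thus $q\in\mathcal A$, that is, $(s-q)/\chi$ is visible for $(\bar\xi,0)$. Lemma 7 gives $s=q$. ∎

## 4. Exact identities and their solution

In this section we assume only (1.1), unless stated otherwise.

### 4.1. Integration by parts

Fix $n\ge1$. Let $f$ be a $C^1$ function, possibly depending on $N$, of the variables $x_{ab},y_a$ with indices at most $n$. Let $X$ be the vector of all variables $x_{ab},y_a$ with indices at most $n+3$. Write
$$\sum\nolimits^*_cF_c=\sum_{c=1}^{n+2}F_c-(n+2)F_{n+3}.$$
The weights in this sum add up to zero. For $1\le a\le n+2$ and $0\le b\le n+2$ with $b\ne a$, set
$$D_{ab}=(\sigma^b-R_{ab}\sigma^a)\cdot\nabla_{\sigma^a},\qquad M_a=1+hm_a+\sum\nolimits^*_{c\ne a}R_{ac}\xi'(R_{ac}),$$
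$$\Phi_{ab}=M_aR_{ab}-hR_{0b}-\sum\nolimits^*_{c\ne a}\xi'(R_{ac})R_{bc}.$$

**Lemma 8.** $\ \nu(f\Phi_{ab})=\frac1N\nu(D_{ab}f+R_{ab}f)$.

*Proof.* Suppose first that $\xi$ is a polynomial. As a function of $\sigma^a$, the vector field $\sigma^b-R_{ab}\sigma^a$ is tangent to $S_N$ and has divergence $-(N-1)R_{ab}$. For $c\ne a$,
$$D_{ab}R_{ac}=R_{bc}-R_{ab}R_{ac}.\tag{4.1}$$
The divergence theorem gives
$$0=\nu\big(D_{ab}f-(N-1)R_{ab}f+Nh(R_{0b}-R_{ab}m_a)f+fD_{ab}H_N(\sigma^a)\big).$$
For fixed configurations, the covariance of $D_{ab}H_N(\sigma^a)$ with $H_N(\sigma^c)$ is $N\xi'(R_{ac})(R_{bc}-R_{ab}R_{ac})$. This vanishes for $c=a$. Gaussian integration by parts over $n+2$ replicas therefore gives
$$\nu(fD_{ab}H_N(\sigma^a))=N\nu\Big(f\sum\nolimits^*_{c\ne a}\xi'(R_{ac})(R_{bc}-R_{ab}R_{ac})\Big).$$
Combining the last two displays proves the identity.

For general $\xi$, truncate the series at fixed $N$. The Boltzmann factors converge in $L^1(\mathbb P\otimes d\sigma)$, so the Gibbs measures converge in total variation, in probability. The derivatives $\xi'$ converge uniformly on $[-1,1]$. Hence the identity passes to the limit. ∎

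### 4.2. Linearization

Let $\ell$ be a possibly random function of the replicas, and let $\mathcal D$ be a linear combination of partial derivatives with constant coefficients. Write $\ell\simeq\mathcal D$ if, for all $f$ and $N$,
$$\nu(f\ell)=\frac1N\nu(\mathcal Df)+\nu(fQ(X))+\frac1N\nu\big(\pi_0(X)f+\pi(X)\cdot\nabla f\big).\tag{4.2}$$
Here $Q,\pi_0,\pi$ do not depend on $f$ or $N$, and:

* $\pi_0$ is a polynomial, and $\pi$ is a vector of polynomials with $\pi(0)=0$;
* $Q$ is bounded, analytic near $0$, and $O(|X|^2)$.

Such relations can be combined linearly. In particular, $\ell\simeq\mathcal D$ implies
$$|\nu(f\ell)|\le L\nu(|f||X|^2)+\frac LN\nu(|f|+|\nabla f|).\tag{4.3}$$

Put $\partial_{ab}=\partial/\partial x_{ab}$, $\partial_a=\partial/\partial y_a$ and $d_a=\sum_{1\le c\le n,\,c\ne a}\partial_{ac}$. These operators are zero if an index exceeds $n$. Also put $\partial_x=\sum_{a<b\le n}\partial_{ab}$ and $\partial_y=\sum_{a\le n}\partial_a$.

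**Proposition 9.** *If $\Lambda>0$, then for distinct $a,b\le n$,*
$$T_{ab}\simeq A\partial_{ab},\qquad\binom{T_a}{U_a}\simeq B\binom{d_a}{\partial_a},\qquad\binom TU\simeq C\binom{\partial_x}{\partial_y}.$$
*The bounds on $Q,\pi_0,\pi$, and on the Taylor remainders of $Q$ of any fixed order, depend only on $n$ and on upper bounds for $|h|,\xi'(1),1/\chi,1/\Lambda$.*

*Proof.* **Step 1: linear parts.** Write $\xi_1=\xi'(q)$, $\xi_2=\xi''(q)$, and
$$s_a=\sum\nolimits^*_{c\ne a}x_{ac},\qquad\eta=\sum\nolimits^*_cy_c.$$
At $X=0$, equation (1.1) gives $M_a=1+hr-q\xi_1=\chi^{-1}-\xi_1$. For $b\ge1$, it follows that
$$\Phi_{ab}(0)=q/\chi-\chi(h^2+\xi_1)=0,\qquad\Phi_{a0}(0)=r/\chi-h=0.$$
The linear part of $M_a$ is $M_a'=hy_a+(\xi_1+q\xi_2)s_a$. The linear parts of $\Phi_{ab}$ and $\Phi_{a0}$ are, respectively,
$$(\chi^{-1}-\xi_1)x_{ab}+qM_a'-hy_b-\xi_2x_{ab}-q\xi_2(s_a-x_{ab})-\xi_1(s_b-x_{ab}),$$
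$$(\chi^{-1}-\xi_1)y_a+rM_a'-r\xi_2s_a-\xi_1(\eta-y_a).$$
The remainders have the properties required of $Q$, because $\xi'$ is analytic and bounded by $\xi'(1)$ in the unit disc.

Set $w_a=ry_a+(\kappa/\chi)s_a$ and $v_a=w_a-\alpha s_a$. Multiply Lemma 8 by $\chi$, and evaluate the coefficients (4.1) at $X=0$. This gives
$$\begin{aligned}
[ab]:&\quad\Lambda x_{ab}+qv_a-w_b\simeq\chi^2(\partial_{ab}+qd_a+r\partial_a),\\
[a0]:&\quad y_a+rv_a-(\kappa/\chi)\eta\simeq\chi^2rd_a+\chi(1-r^2)\partial_a.
\end{aligned}$$

**Step 2: averaging the extra replicas.** Since $f$ involves only the first $n$ replicas, we may average each left side over the others. In (1.2), this deletes every $T_{ab},T_a,U_a$ having an index larger than $n$.

Put $\tau_a=\sum_{c\le n,\,c\ne a}T_{ac}$ and $\theta=\sum_{c\le n}T_c$. Let $i=n+1$ and $j=n+2$. After averaging,
$$s_a=\tau_a-2T_a+\theta-T\quad(a\le n),\qquad s_i=s_j=\theta-T,\qquad\eta=\sum_{c\le n}U_c.$$
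The differences $w_a-w_i$ and $v_a-v_i$ become
$$\dot w_a=rU_a+(\kappa/\chi)(\tau_a-2T_a),\qquad\dot v_a=\dot w_a-\alpha(\tau_a-2T_a).$$
Now take, in order, the combinations
$$[ab]-[aj]-[ib]+[ij],\qquad[ia]-[ij],\qquad[aj]-[ij],\qquad[a0]-[i0],\qquad[ij],\qquad\chi[i0].$$
They give
$$\Lambda T_{ab}\simeq\chi^2\partial_{ab},\tag{4.4}$$
$$\Lambda T_a-\dot w_a\simeq0,\tag{4.5}$$
$$\Lambda T_a+q\dot v_a\simeq\chi^2(qd_a+r\partial_a),\tag{4.6}$$
$$U_a+r\dot v_a\simeq\chi^2rd_a+\chi(1-r^2)\partial_a,\tag{4.7}$$
$$(1+\omega)T-r\chi U-(\alpha+\omega)\theta\simeq0,\tag{4.8}$$
$$-r\omega T+(1+r^2)\chi U+r\omega\theta-\kappa\eta\simeq0.\tag{4.9}$$
So far we have not used $\Lambda>0$.

**Step 3: solving.** Note that
$$K=\Lambda+q(1+\alpha)=2-\chi(1+\alpha)=1+\omega+r^2,\qquad K\ge\chi\Lambda>0.$$
By (4.4), $T_{ab}\simeq A\partial_{ab}$, and so $\tau_a\simeq Ad_a$. Then (4.5) gives $\dot v_a-(1+\alpha)T_a\simeq-\alpha Ad_a$. Substitute this in (4.6) and (4.7), using $\chi^2+\alpha A=A$:
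$$KT_a\simeq qAd_a+\chi^2r\partial_a,\qquad U_a+r(1+\alpha)T_a\simeq rAd_a+\chi(1-r^2)\partial_a.$$
Solving these two relations gives the matrix $B$. Since $\sum_ad_a=2\partial_x$, summation over $a$ yields
$$\theta\simeq2B_{11}\partial_x+B_{12}\partial_y,\qquad\eta\simeq2B_{12}\partial_x+B_{22}\partial_y.$$
As a system in $(T,\chi U)$, the pair (4.8)–(4.9) has determinant $K$. Its solution is
$$KT-(2q\alpha+\kappa\Lambda)\theta-r\kappa\eta\simeq0,\qquad K\chi U+r\omega\Lambda\theta-(1+\omega)\kappa\eta\simeq0.$$
The matrix for $(T,U)$ is therefore
$$\frac1K\begin{pmatrix}2q\alpha+\kappa\Lambda&r\kappa\\-r\omega\Lambda/\chi&(1+\omega)\kappa/\chi\end{pmatrix}\begin{pmatrix}2B_{11}&B_{12}\\2B_{12}&B_{22}\end{pmatrix}.$$
Multiplying out, with $\kappa=q-r^2$, gives $C$. We have divided only by $\chi$, $\Lambda$ and $K$, which proves the statement about the bounds. ∎

## 5. Proof of Theorem 1

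The next lemma does not assume replica symmetry. This will matter in Section 6.

**Lemma 10.** *Assume (1.1) and $\Lambda>0$. There is $\varepsilon_0>0$, depending only on upper bounds for $|h|,\xi'(1),1/\chi,1/\Lambda$, with the following property. If $\{|x_{12}|\ge\varepsilon_0\}$ and $\{|y_1|\ge\varepsilon_0\}$ are negligible, then the bound in Theorem 1(a) holds.*

*Proof.* For $\lambda>0$ put
$$I_k=\nu\big(|x_{12}|^ke^{\lambda Nx_{12}^2}\big)+\nu\big(|y_1|^ke^{\lambda Ny_1^2}\big).$$
Let $z$ be $x_{12}$ or $y_1$. By (1.2) and Proposition 9, (4.3) applies to $\ell=z$. Take $f=ze^{\lambda Nz^2}$. Since $|z|\le2$,
$$|f|+|\nabla f|\le(3+2\lambda Nz^2)e^{\lambda Nz^2}.$$
For any coordinate $z'$ of $X$, comparing $|z|$ with $|z'|$ gives
$$|f|\,z'^2\le|z|^3e^{\lambda Nz^2}+|z'|^3e^{\lambda Nz'^2}.$$
By exchangeability of the replicas, we conclude that
$$I_2\le L_0\big(I_3+\lambda I_2+I_0/N\big),$$
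where $L_0$ depends only on the stated upper bounds.

Set $\varepsilon_0=1/(4L_0)$. By assumption,
$$I_3\le\varepsilon_0I_2+L_1e^{4\lambda N-N/L_1}$$
for some $L_1$ independent of $\lambda$ and $N$. Take $\lambda=\min\{1/(4L_0),1/(8L_1)\}$. Since $I_0\ge2$, we get $NI_2\le L_2I_0$ for some $L_2$.

Splitting according to whether $Nz^2\le2L_2$ now gives
$$I_0\le2e^{2\lambda L_2}+\frac{NI_2}{2L_2}\le2e^{2\lambda L_2}+\frac{I_0}2.$$
As $I_0$ is finite, it is bounded uniformly in $N$. ∎

**Part (a)** follows from Lemma 4, Proposition 5 and Lemma 10. In particular,
$$\nu(|X|^k)=O(N^{-k/2})\quad\text{for every }k.\tag{5.1}$$

**Part (b).** By (1.2) and Proposition 9, each variable $z\in\{x_{ab},y_a\}$ with indices at most $n$ satisfies
$$z\simeq\sum_{z'}\Gamma(z,z')\,\partial/\partial z'.$$
Here $\Gamma$ is the covariance obtained formally from (1.2) by treating $T_{ab}$, $(T_a,U_a)$ and $(T,U)$ as independent, with covariances $A$, $B$ and $C$.

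If $f$ is a monomial of degree $k-1$, then (4.2) and (5.1) give
$$\nu(zf)=\frac1N\sum_{z'}\Gamma(z,z')\,\nu\Big(\frac{\partial f}{\partial z'}\Big)+O(N^{-(k+1)/2}).$$
For $k=2$ this says $N\nu(zz')\to\Gamma(z,z')$, so $\Gamma$ is positive semidefinite. For general $k$ it is Wick's recursion. Hence all joint moments of $\sqrt N(x_{ab},y_a)$ converge to those of a centered Gaussian array with covariance $\Gamma$.

To compute a joint moment of the $T$ and $U$ variables, replace each factor as follows, using new indices $c,d$ for each factor:
$$T_{ab}\to x_{ab}-x_{ad}-x_{cb}+x_{cd},\quad T_a\to x_{ac}-x_{cd},\quad T\to x_{cd},\quad U_a\to y_a-y_c,\quad U\to y_c.$$
This does not change the $\nu$-average. Applied to second moments, it shows that $B$ and $C$ are limits of second-moment matrices, and so are positive semidefinite.

The Gaussian family in the statement therefore exists, and (1.2) turns it into an array with covariance $\Gamma$. The same replacements preserve its moments, since each variable carrying a new index is centered and occurs in only one factor. This proves convergence of all joint moments, and hence convergence in law.

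For the quenched statement, let $F$ be a polynomial in the variables $\sqrt N(T_{ab},T_a,U_a)$, and let $F'$ be its copy on disjoint replicas. Then $\mathbb E\langle F\rangle^2=\nu(FF')$, and the limits of $F$ and $F'$ are independent. So $\langle F\rangle$ converges in $L^2$ to the corresponding Gaussian moment. The method of moments, applied along almost surely convergent subsequences, completes the proof.

**Part (c).** We show by induction on $J$ that, for every monomial $M$ in any number of replicas, $\nu(M)$ is a polynomial in $1/N$ up to $O(N^{-J})$. The case $J=0$ is trivial.

For given $J$, use downward induction on $k=\deg M$. Degrees $k\ge2J$ are covered by (5.1), and degree $0$ is trivial. Otherwise write $M=zf$ and apply (4.2).

The terms with prefactor $1/N$ are averages of polynomials, so the statement for $J-1$ applies to them. By Taylor's formula, $fQ$ is a finite linear combination of monomials of degree at least $k+1$, plus $O(|X|^{2J})$. The downward induction and (5.1) apply to these terms. This closes both inductions.

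The coefficients of an asymptotic expansion are unique, and (5.1) forces $c_j=0$ for $j<k/2$.

**Part (d).** Let $W=\sqrt Nx_{12}$ and $\psi\in C^1(\mathbb R)$. Apply (4.2) with $\ell=x_{12}$ and $f=\psi(W)$, and multiply by $\sqrt N$. By (5.1),
$$|\nu(W\psi(W)-V\psi'(W))|\le LN^{-1/2}(\|\psi\|_\infty+\|\psi'\|_\infty).$$
Here $V\ge A>0$. For continuous $F:\mathbb R\to[0,1]$, Stein's equation
$$V\psi'(w)-w\psi(w)=F(w)-\int F\,d\mathcal N(0,V)$$
has a $C^1$ solution with $\|\psi\|_\infty+\|\psi'\|_\infty$ bounded in terms of $V$ only [CGS, Chapter 2]. Taking the supremum over $F$ proves (d). ∎

## 6. Proof of Theorem 2

### Part (b)

Write $\|\cdot\|$ for the $L^3(\nu)$ norm. Relations (4.4)–(4.9) hold also when $\Lambda=0$.

Take $n=1$, so that $\tau_1=0$, $\theta=T_1$ and $\eta=U_1$. The coefficient of $U_1$ in (4.7) is $1+r^2$, and the coefficient of $U$ in (4.9) is $(1+r^2)\chi$. Combining these two relations gives
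$$y_1+c_1T_1+c_2T\simeq c_3\partial_1$$
for some constants $c_1,c_2,c_3$. By Jensen's inequality, $\|T\|+\|T_1\|\le3\|x_{12}\|$. Apply (4.3) with $f=y_1|y_1|$, and then Hölder's inequality:
$$\|y_1\|^3\le L\big(\|y_1\|^2\|x_{12}\|+\nu(y_1^4)+\|y_1\|/N\big).$$
By Lemma 4, for each $\varepsilon>0$ the term $\nu(y_1^4)$ is at most $\varepsilon\|y_1\|^3$ plus an exponentially small quantity. Taking $\varepsilon$ small gives
$$\|y_1\|\le Lu_N,\qquad u_N:=\|x_{12}\|+N^{-1/2}.$$

Now use (4.4) with $n=2$ and $f=x_{12}$. Its left side vanishes, so (4.2) gives
$$\frac{\chi^2}N\le L\nu(|X|^3)+\frac LN\nu(|X|)\le Lu_N^3.$$
Thus $\|x_{12}\|\ge N^{-1/3}/L$ for large $N$, which is the first claim.

Suppose also that $g<0$ on $(0,1)$. If Proposition 5 applies, then for every $\varepsilon>0$ the moment $\nu(|x_{12}|^3)$ is at most $\varepsilon\nu(x_{12}^2)$ plus an exponentially small quantity. Hence $N\nu(x_{12}^2)\to\infty$.

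Otherwise, $\xi''(u)=\chi^{-2}=\xi''(q)$ for some $u\in[0,q)$. Then $\xi''$ is constant, and (1.1) forces $h=\gamma_1=0$. The law of $R_{12}$ is symmetric in this case, so $\nu(x_{12}^2)\ge q^2>0$. ∎

### Part (a)

We need a converse to localization.

**Lemma 11.** *Let $q\in\mathbb R$. If $\{|R_{12}-q|\ge\varepsilon\}$ is negligible for every $\varepsilon>0$, then the model is RS with parameter $q$.*

*Proof.* Fix $p\in\{1,2\}$ and consider the models $(\xi+\lambda x^p,h)$ for $\lambda\ge0$. Let $P_\lambda$ be their limiting free energies and $\mu_\lambda$ their minimizers. Gaussian integration by parts gives
$$\frac d{d\lambda}\frac1N\mathbb E\log Z_N=\frac12\big(1-\nu_\lambda(R_{12}^p)\big).$$
By (S), it follows that $P_\lambda-P_0=\frac\lambda2(1-q^p)+o(\lambda)$ as $\lambda\downarrow0$. On the other hand, (2.1) gives
$$\frac\lambda2\Big(1-\int x^pd\mu_\lambda\Big)\le P_\lambda-P_0\le\frac\lambda2\Big(1-\int x^pd\mu_*\Big).$$
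Lower semicontinuity and uniqueness of the minimizer imply $\mu_\lambda\to\mu_*$. Hence $\int x^pd\mu_*=q^p$ for $p=1,2$, so $\mu_*=\delta_q$. ∎

One direction of (a) is Theorem 1(a). For the other, assume the sub-Gaussian bound. By Lemma 11 the model is RS with parameter $q$. Since $\nu(|x_{12}|^3)=O(N^{-3/2})$, part (b) gives $\Lambda>0$. It remains to show that $g<0$ on $(0,1)$.

Since $\xi'(q)\le\gamma_1^2+q\xi''(q)$, equation (1.1) gives $h^2+\gamma_1^2\ge q\Lambda/\chi^2$. For small $\lambda>0$ we can therefore add $\lambda x^2$ to $\xi$ and lower $h^2$ or $\gamma_1^2$ by $2\lambda q$, keeping the sign of $h$. The new model satisfies (1.1) with the same $q$, and has
$$g_\lambda(t)=g(t)+\lambda\chi^2t^2.$$
As $\lambda\to0$ it tends to the original model, with $\Lambda_\lambda\to\Lambda$ and $r_\lambda\to r$. So the number $\varepsilon_0$ in Lemma 10 can be chosen independently of small $\lambda$.

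The events $\{|R_{12}-q|\ge\varepsilon_0\}$ and $\{|m_1-r|\ge\varepsilon_0/2\}$ are negligible for the original model. By (S), they remain negligible for small $\lambda$. Once $|r_\lambda-r|\le\varepsilon_0/2$, Lemma 10 gives the sub-Gaussian bound for the new model.

By Lemma 11, the new model is RS with parameter $q$. Thus $g_\lambda\le0$, and $g(t)\le-\lambda\chi^2t^2<0$ on $(0,1)$. ∎

### Part (c)

Suppose that $\nu((R_{12}-q)^2)\to0$ along a subsequence, for some $q$. Linear mixtures are RS, so we may choose $p\ge2$ with $\gamma_p>0$.

The function $N^{-1}\mathbb E\log Z_N$ is convex in $\gamma_p$. With $\mu_*$ held fixed, $\mathcal P(\mu_*)$ is a smooth function of $\gamma_p$ that bounds its limit from above and touches it at the given value. So the derivatives in $\gamma_p$ converge, which means $\nu(R_{12}^p)\to\int x^pd\mu_*$.

Next, the function $v\mapsto\mathbb E\log\int e^{H_N(\sigma)+v\cdot\sigma}d\sigma$ is radial. Computing its Laplacian at $v=h\sigma^0$ in Cartesian and in polar coordinates gives
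$$\nu(1-R_{12})=\nu(m_1^2-m_1m_2)+\frac{N-1}{Nh}\nu(m_1).$$
By Lemma 4, $\nu(R_{12})\to\int x\,d\mu_*$.

Hence $\int x^pd\mu_*=q^p=(\int x\,d\mu_*)^p$. Strict convexity of $x^p$ on $[0,1]$ makes $\mu_*$ a point mass, so the model is RS, a contradiction. ∎

## 7. Proof of Theorem 3

For $\lambda\in[0,1]$ let $\xi_\lambda(x)=\lambda\xi(x)+(1-\lambda)\xi'(q)x$. The model $(\xi_\lambda,h)$ has the same $q$ and $r$, while $\alpha$ and $\bar\xi\ge0$ are multiplied by $\lambda$. So it is strictly RS. By (S) and compactness of $[0,1]$, the estimates of Section 5 hold uniformly in $\lambda$.

Let $\Delta(x)=\xi(x)-\xi(q)-\xi'(q)(x-q)$. By Theorem 1(c), both $\nu_\lambda(x_{12}^3)$ and $\nu_\lambda(x_{12}^4)$ are $O(N^{-2})$. Gaussian integration by parts and (1.3) give
$$\frac d{d\lambda}\mathbb E\log Z_N=\frac N2\big(\Delta(1)-\nu_\lambda(\Delta(R_{12}))\big)=\frac N2\Delta(1)-\frac{\xi''(q)}4V_\lambda+O(N^{-1}).$$
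In the formula for $V_\lambda$ we have $\Lambda_\lambda=1-\lambda\alpha$ and $K_\lambda=1+q-\lambda\alpha\chi$. The integral over $[0,1]$ is therefore
$$\frac N2\Delta(1)+\frac34\log\Lambda-\frac12\log\frac K{1+q}+\frac{q+r^4}{2\chi}\Big(\frac1K-\frac1{1+q}\Big)+O(N^{-1}).\tag{7.1}$$

At $\lambda=0$ the Hamiltonian is $v\cdot\sigma$, where $v$ has independent $\mathcal N(h,\xi'(q))$ coordinates. With $Y=|v|^2/N$,
$$Z_N=\big(1+O(N^{-1})\big)\sqrt{\frac N{2\pi}}\int_{-1}^1e^{N\sqrt Yx}(1-x^2)^{(N-3)/2}dx.$$
Define $u\in[0,1)$ by $Y=u/(1-u)^2$. Laplace's method at $x=\sqrt u$ gives, uniformly for bounded $Y$,
$$\log Z_N=N\varphi(Y)-\tfrac12\log(1-u^2)+O(N^{-1}),\qquad\varphi(Y)=\frac u{1-u}+\frac12\log(1-u).$$
Large values of $Y$ contribute an exponentially small amount to the expectation, since $0\le\log Z_N\le N\sqrt Y$.

We have
$$\varphi''(Y)=-\frac{(1-u)^3}{2(1+u)},\qquad\mathbb EY=\frac q{\chi^2},\qquad\operatorname{Var}Y=\frac{2(q^2-r^4)}{N\chi^4}.$$
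The third and fourth central moments of $Y$ are $O(N^{-2})$. Taylor expansion at $\mathbb EY$, where $u=q$, yields
$$\mathbb E\log Z_N\big|_{\lambda=0}=N\Big(\frac q\chi+\frac12\log\chi\Big)-\frac12\log\big(\chi(1+q)\big)-\frac{q^2-r^4}{2\chi(1+q)}+O(N^{-1}).\tag{7.2}$$
Adding (7.1) and (7.2), and using (1.1), proves the theorem. ∎
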